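\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\eend}{\operatorname{end}}
\newcommand{\Rhom}{\operatorname{\mathbf{R}hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kos}{\operatorname{Kos}}
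\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ol}{\overline}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\udot}{{\scriptscriptstyle\bullet}}

\begin{document}

\title[Koszul duality and local cohomology]
{Koszul duality and the local cohomology of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ext algebra of the equivariant intersection cohomology sheaves on a
toric variety is Koszul if and only if the shifted constant sheaf is
perverse. More precisely, its regularity equals the local cohomological
defect. Thus the Koszul duality theorem of Braden and Lunts is false
as stated in every dimension $\ge 4$. We prove a duality of DG algebras
which holds for all pairs of dual cones, rational or not, and all pairs of
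perpendicular subtori, and we determine exactly when it is a duality of
Koszul rings.
\end{abstract}

\subjclass{14M25; 16S37, 55N33, 16E45}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
A subtorus $G$ of a complex torus $T$ determines a perpendicular subtorus
$G^\bot$ of the dual torus $T^\vee$. The ring $H^\udot_G(pt)$ is a symmetric
algebra, and $H^\udot_{G^\bot}(T^\vee)$ is its Koszul dual exterior algebra.
For $G=T$, Braden and Lunts \cite{BL} assembled the dualities of this kind over
the orbits of two affine toric varieties $X$, $X^\vee$ with dual cones. They
obtained an equivalence $K$ between mixed equivariant complexes on $X$ and mixed
complexes with unipotent monodromy on $X^\vee$.

Their main theorem \cite[Theorem 7.1.2]{BL} asserts that $K$ is a Koszul
equivalence. By \cite[Theorem 2.2.2 and \S7.3]{BL}, this includes the
assertion that
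\[R=\Ext^\udot_T(IC,IC)\]
is a Koszul ring, where $IC$ is the sum of the intersection cohomology sheaves
of the orbit closures in $X$. We will see that this fails when $X$ is the variety of
$2\times 3$ matrices of rank at most one.

In this paper we find the sharp form of the theorem, and prove it in a wider
setting. We treat all subtori $G$ at once, we allow non-rational cones, and we
decide the Koszul property for all toric varieties, affine or not.

\subsection{}\label{intro reg}
Let $\Sig$ be a finite fan in a real vector space $V$ of dimension $n$, and write
$V_\tau$ for the span of a cone $\tau$. Let $R=R_\Sig$ be the graded endomorphism
ring of the sum of the combinatorial intersection cohomology sheaves of $\Sig$.
For a rational fan this is the Ext algebra above, with real coefficients.
Linear functions on $V$ give central elements of degree $2$ in $R$. So for any
subspace $W\subset V$ we can form the Koszul complex
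\[E=E(\Sig,W)=R\otimes\Wedge W^\bot,\]
which is a DG algebra with an extra grading by weight. One should think of $W$ as
the span of the cocharacters of $G$. For $W=V$ we have $E=R$.

The failure of the Koszul property is measured by the \emph{regularity}
$\reg E$, the supremum of $j-i$ over the nonzero classes of weight $-j$ in
$\Ext^i_E(R_0,R_0)$. A positively graded ring is Koszul exactly when its
regularity is zero.

To a cone $\tau$ we attach an integer $d(\tau)\ge 0$, defined by linear algebra in
\S\ref{depth}. If $\tau$ is rational, and $X_\tau$ is the affine toric variety
defined by $\tau\subset V_\tau$, then $d(\tau)$ is the least $i$ with
$H^i_c(X_\tau;\R)\neq0$. Put
\[r(\Sig,W)=\max_{\tau\in\Sig}\bigl(\dim(W\cap V_\tau)-d(\tau)\bigr),
\qquad \ell(\Sig)=r(\Sig,V).\]
The zero cone contributes $0$ to this maximum. If $\Sig$ is the fan of a toric
variety $X$, then $\ell(\Sig)$ is the largest $i$ with
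${}^pH^{-i}(\R_X[n])\ne0$, which is known as the \emph{local cohomological defect}
of $X$.

\begin{thm}\label{main reg}
For every fan $\Sig$ and every subspace $W\subset V$,
\[\reg E(\Sig,W)=r(\Sig,W).\]
In particular, for a normal toric variety $X$ of dimension $n$, the ring
$\Ext^\udot_T(IC,IC)$ is Koszul if and only if $\R_X[n]$ is perverse.
\end{thm}

For example, the cone over any simplicial polytope other than a simplex has
$\reg R=n-3$.

\subsection{}
Now let $\sig\subset V$ be a pointed cone of dimension $n$, with dual cone
$\sig^\vee\subset V^*$. Write $\tau^\bot$ for the face of $\sig^\vee$ dual to
$\tau$. We let a cone stand for the fan of its faces, and put
\[E=E(\sig,W),\qquad R^\vee=R_{\sig^\vee},\qquad
E^\vee=E(\sig^\vee,W^\bot)=R^\vee\otimes\Wedge W.\]
Let $\Perf(E^\vee)$ be the category of perfect right DG modules, and let
$D_{fd}(E)$ be the derived category of left DG modules with finite-dimensional
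cohomology. The primitive idempotents $e_\tau$ and the simple modules $S_\tau$ are
indexed by faces, and $\{1\}$ denotes the shift which lowers weights by one. The
following duality needs no hypothesis.

\begin{thm}\label{main duality}
For every $\sig$ and $W$ there is a triangulated equivalence
\[K_W\colon\Perf(E^\vee)\to D_{fd}(E)\]
with $K_W(M\{1\})\cong K_W(M)[1]\{-1\}$ and
$K_W(e_{\tau^\bot}E^\vee)\cong S_\tau$. There is an isomorphism of rings from the
Ext algebra of the $E$-module $R_0$ to the homology of $E^\vee$, under which
\begin{equation}\label{ext formula}
\Hom_{D(E)}(R_0,R_0[i]\{-j\})\cong H_{j-i}(E^\vee)_j.
\end{equation}
The same holds with $E$ and $E^\vee$ exchanged.
\end{thm}

So the failure of the Koszul property on one side is the higher homology on the other.
Call $W$ \emph{admissible} if neither $E$ nor $E^\vee$ has higher homology.

\begin{cor}\label{main cor}
\begin{enumerate}
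\item[(a)] $W$ is admissible if and only if
\[r(\sig,W)=r(\sig^\vee,W^\bot)=0.\]
\item[(b)] If $W$ is admissible, then $R/W^\bot R$ and $R^\vee/WR^\vee$ are Koszul
rings, Koszul dual to each other. If $\sig$ and $W$ are also rational, these rings are
$\Ext^\udot_G(IC,IC)$ on $X$ and $\Ext^\udot_{G^\bot}(IC,IC)$ on $X^\vee$.
\item[(c)] There is an admissible subspace of dimension $m$ if and only if
\[\ell(\sig^\vee)\le m\le n-\ell(\sig),\]
and then a generic subspace of dimension $m$ is admissible.
\item[(d)] If $n\le6$, every $\sig$ has an admissible subspace. For each $n\ge7$
there is a rational cone which has none.
\end{enumerate}
\end{cor}

The duality of rings asserted in \cite{BL} is the case $m=n$, and it holds exactly when
$\ell(\sig)=0$. For the $2\times3$ matrices of rank at most one it fails, but it
becomes true when $T$ is replaced by any subtorus of dimension $1$, $2$ or $3$.

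\subsection{Perverse sheaves}
It is also asserted in \cite[\S7.4]{BL} that $D^b_T(X)$ is the derived category of
the category $P_T(X)$ of equivariant perverse sheaves. This would be an equivariant
analog of Beilinson's theorem \cite{Be}. We settle this question for all
coefficient fields.

\begin{thm}\label{main perverse}
Let $X$ be a normal complex toric variety of dimension $n$, and let $k$ be any field.
The realization functor $D^b(P_T(X;k))\to D^b_T(X;k)$ is an equivalence if and only
if $k_X[n]$ is perverse.
\end{thm}

We make no claim about the Koszul property in positive characteristic.

\subsection{}
The error in \cite{BL} is in Proposition 5.7.1, on the purity of Ext groups between
pure perverse sheaves. (We follow the numbering of the arXiv version.) Its proof
treats the contribution of each orbit $O$ as pure, whereas $H^1(O)$ has weight $2$.
The construction of the equivalence $K$ does not use this proposition. Neither does the
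theory of pure sheaves in \cite[\S6]{BL}, on which we rely. Our
counterexamples also say nothing against Braden's earlier duality \cite{Br1}, which
concerns different categories.

Several of our tools have precedents. The kernel of $K_W$ lives on the
combinatorial conormal variety of \cite[\S7.2]{BL}. We combine it with the usual matrix
factorization of a split quadratic form, which lets one kernel serve for every $W$.
On a single orbit the result is linear Koszul duality \cite{BGG,MR}. The exchange of $W$
and $W^\bot$ is Gale duality, whose relation to Koszul duality was found in the
hypertoric setting by Braden, Licata, Proudfoot and Webster \cite{BLPW}.
Proposition \ref{K of simple} lifts Stanley's convolution identity \cite{St}; for an
earlier lift see \cite[\S4]{Br2}. The local cohomological defect of toric varieties has
been studied by Kim and Venkatesh \cite{KV1,KV2}, who compute it by Ishida's
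complexes. The facts about $\ell(\Sig)$ in \S\ref{defect} and \S\ref{small depth}
should be credited to this circle of work; what is new is their relation to Koszul
duality.

\subsection{}
Section 2 sets up the homological algebra and treats the case of one orbit. Section 3
recalls pure sheaves on fans and introduces two families of $R$-modules, given by stalks
and costalks. In Section 4 we compute Ext groups from stalks to costalks, which gives the
formula of Theorem \ref{main reg}. The Ext groups in the opposite direction give Theorem
\ref{main duality} in Section 5. Section 6 contains the translation to topology and the
proof of Theorem \ref{main perverse}. Section 7 gives examples, among them a numerical
check of the smallest counterexample, and finishes the proof of Corollary
\ref{main cor}.

\section{Some homological algebra}

\subsection{Conventions on DG algebras}
Until Section 6 the ground field is $\R$. Our complexes have a cohomological degree $i$
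and a weight $j$, and differentials have bidegree $(1,0)$. Signs depend only on $i$.
A graded module is regarded as a complex with $i=0$, its grading being the weight.
We put $M\{m\}_j=M_{j+m}$ and $H_s=H^{-s}$. The symbols $\hom$, $\eend$ and $\ext$
denote sums over all shifts. Symmetric algebras are generated in weight $2$.

Suppose $S$ is a graded ring and $Y$ is a vector space mapping to the central elements
of weight $2$. Let $\Kos(Y,S)=S\otimes\Wedge Y$ be the DG algebra in which the exterior
generator $\hat y$ attached to $y\in Y$ has bidegree $(-1,2)$, and $d\hat y=y$. We use the
same notation for modules.

\subsection{Regularity}
Let $E$ be a DG algebra with cohomological degrees $\le 0$ and weights $\ge0$.
Suppose that its weight zero part $E_0$ lies in degree $0$ and is a product of copies
of $\R$, indexed by a finite poset. Let $S_\tau$ be the corresponding simple modules. By
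truncation, every object of $D_{fd}(E)$ is an iterated extension of shifts of the
$S_\tau$, and an object with one-dimensional cohomology is a shift of some $S_\tau$.

\begin{defn}
For DG modules $M$ and $N$ put
\[\reg_E(M,N)=\sup\{j-i\mid\Hom_{D(E)}(M,N[i]\{-j\})\ne0\},\]
and let $\reg E=\reg_E(E_0,E_0)$.
\end{defn}

In each variable, the value of $\reg_E$ on an extension of two objects is at most the larger
of its values on those objects. We also have
\begin{equation}\label{shift}
\reg_E(M[a]\{b\},N[a']\{b'\})=\reg_E(M,N)-a-b+a'+b'.
\end{equation}
If $E$ is an ordinary graded ring, then only pairs with $j\ge i$ occur in $\reg E$. So
$E$ is Koszul in the sense of \cite{BGS} if and only if $\reg E=0$.

\begin{lemma}\label{triangular}
Let $\ol M_\tau$ and $\ol N_\tau$ be finite-dimensional graded $H_0(E)$-modules, with
weights $\le0$ and $\ge0$ respectively. Suppose that each has weight zero part
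$S_\tau$, and that all their other composition factors are shifts of modules $S_\xi$ with
$\xi<\tau$. Then
\[\reg E=\max_{\tau,\rho}\reg_E(\ol M_\tau,\ol N_\rho).\]
\end{lemma}

\begin{proof}
Fix $N$, and consider the sequence $0\to S_\tau\to\ol M_\tau\to Q\to0$. Since $Q$
has negative weights, \eqref{shift} gives
\[\reg_E(Q,N)+1=\reg_E(Q[-1],N)\le\max_{\xi<\tau}\reg_E(S_\xi,N).\]
Now $\ol M_\tau$ is an extension of $S_\tau$ and $Q$, while $S_\tau$ is an extension
of $Q[-1]$ and $\ol M_\tau$. Induction on $\tau$ shows that
$\max_\tau\reg_E(S_\tau,N)=\max_\tau\reg_E(\ol M_\tau,N)$.

For the second variable use $0\to Q'\to\ol N_\rho\to S_\rho\to0$. Here $Q'$ has positive
weights, so $\reg_E(M,Q'[1])\le\max_{\xi<\rho}\reg_E(M,S_\xi)$, and we conclude in
the same way.
\end{proof}

\subsection{Linear Koszul duality}\label{linear}
Let $U,W$ be subspaces of $V$, and put $F_U=\Kos(W^\bot,\Sym U^*)$. For $y\in V$ and
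$x\in V^*$, let $\eps_y$ and $\iota_x$ be the operators of exterior multiplication and
contraction on $\Wedge V$. With dual bases $y_1,\dots,y_n$ and $x_1,\dots,x_n$, set
\begin{equation}\label{Clifford}
\delta=\sum_i(x_i\eps_{y_i}+y_i\iota_{x_i}).
\end{equation}
This does not depend on the basis. The relation
$[\eps_y,\iota_x]=\langle x,y\rangle$ (all brackets are supercommutators) gives
\begin{equation}\label{Clifford relations}
\delta^2=\sum_i x_iy_i,\qquad[\delta,\iota_x]=x,\qquad[\delta,\eps_y]=y.
\end{equation}
The function $\sum x_iy_i$ vanishes on $U\times U^\bot$, so $\delta$ is a differential on
\[Z_U=\Sym(U^*)\otimes\Sym(V/U)\otimes\Wedge V.\]
If $a$ and $b$ have weights $u$ and $v$, and $\omega\in\Wedge^sV$, we give
$a\otimes b\otimes\omega$ the bidegree $(v+s,\ \dim U+u-v-2s)$.

Letting $\hat x$ act by $\iota_x$ makes $Z_U$ a DG module over $F_U$. Letting $\hat y$ act
by $\eps_y$ gives an action of $F'_U=\Kos(W,\Sym(V/U))$, in which an element of bidegree
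$(i,j)$ acts with bidegree $(i+j,-j)$. The two actions supercommute, because $W$ and
$W^\bot$ are perpendicular.

\begin{lemma}\label{one orbit}
\begin{enumerate}
\item[(a)] The $F_U$-module $\R$ has a semifree resolution with finitely many generators
in each weight, whose bidegrees $(-i,j)$ satisfy $j\ge 0$ and $j-i\le\dim(W\cap U)$.
\item[(b)] $H(Z_U)$ is one-dimensional, of bidegree $(\dim U,-\dim U)$.
\item[(c)] The map $F'_U\to\Rhom_{F_U}(Z_U,Z_U)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $V$ containing bases of $U$ and of $W$. Then $F_U$, $F'_U$ and $Z_U$
are tensor products of their analogs for $n=1$. For $n=1$ there are four cases.

If $U=W=V$, then $F_U=\R[x]$ and $F_U'=\Wedge(\hat y)$. Up to shift $Z_U$ is the Koszul
resolution of $\R$, which has generators in bidegrees $(0,0)$ and $(-1,2)$. If
$\phi\colon Z_U\to\R$ is the augmentation, then $\hom_{F_U}(Z_U,\R)$ has basis
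$\phi$, $\phi\eps_y$ and zero differential. This gives (c).

If $U=W=0$, then $F_U=\Wedge(\hat x)$ and $F_U'=\R[y]$. The minimal resolution of $\R$
has one generator in each bidegree $(-2m,2m)$, $m\ge0$. Its graded dual is $Z_U$, which is
therefore a K-injective resolution of $\R$. So
$\Rhom_{F_U}(Z_U,Z_U)\simeq\hom_{F_U}(\R,Z_U)=\R[y]$ by evaluation at $1$.

In the other two cases $F_U$ and $F_U'$ are quasi-isomorphic to $\R$, and $Z_U$ to a
shift of $\R$, so (a) and (c) are clear. In all four cases $H(Z_U)$ is spanned by
$\Wedge^{\dim U}U$.

The general case follows by the K\"unneth formula. It applies in (c) because of (b) and
the finiteness in (a).
\end{proof}

\section{Pure sheaves on fans}

\subsection{Generalities}\label{generalities}
Let $\Sig$ be a finite fan of pointed cones in $V$, ordered by inclusion, and put
$c(\tau)=n-\dim\tau$. The open subsets of $\Sig$ are its subfans. We write $[\tau]$ for the
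fan of faces of $\tau$, and $\bdy\tau=[\tau]\setminus\{\tau\}$. Let $\cA$ be the sheaf of
rings with stalks $\cA_\tau=\Sym V_\tau^*$. All $\cA$-modules are graded and have finitely
generated stalks $\cF(\tau)$. The \emph{costalk} $\cF(\tau,\bdy\tau)$ is the kernel of
$\cF(\tau)\to\cF(\bdy\tau)$. We write $\cF_{[\tau]}$ for the extension by zero of
$\cF|_{[\tau]}$.

A module is \emph{locally free} if each $\cF(\tau)$ is free over $\cA_\tau$, and
\emph{pure} if it is also flabby. We use the following known facts.

\begin{thm}[\cite{BBFK,BrLu,Ka}; see {\cite[Theorems 6.2.2, 6.6.1, 6.6.2]{BL}}]
\label{known}
\begin{enumerate}
\item[(a)] Every pure sheaf is a sum of shifts of indecomposable pure sheaves $\cL^\tau$,
$\tau\in\Sig$. The sheaf $\cL^\tau$ is supported on the cones $\rho\ge\tau$, it has
$\cL^\tau(\tau)=\cA_\tau\{c(\tau)\}$, and its weights have the parity of $c(\tau)$.
\item[(b)] For $\rho>\tau$, the stalk $\cL^\tau(\rho)$ is generated in weights
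$<-c(\rho)$. The costalk $\cL^\tau(\rho,\bdy\rho)$ is free over $\cA_\rho$ and is
generated in weights $>-c(\rho)$.
\item[(c)] The bounded homotopy category of pure sheaves is equivalent to the bounded
derived category of $\cA$-modules.
\item[(d)] Put $\cL=\bigoplus_\tau\cL^\tau$ and $R=\eend(\cL)$. Then $R$ has weights
$\ge0$, and $R_0$ is spanned by the projections $e_\tau$ onto the $\cL^\tau$.
\end{enumerate}
\end{thm}

Let $\Delta_\tau$ be the sheaf whose only nonzero stalk is $\cA_\tau$, at $\tau$. Let
$\nabla_\tau$ be the sheaf with constant value $\cA_\tau$ on the cones $\rho\ge\tau$, and
zero elsewhere. Filtering a pure sheaf $\cF$ by its extensions by zero from the skeleta
of $\Sig$ gives a \emph{$\Delta$-flag}, with pieces
$\Delta_\rho\otimes_{\cA_\rho}\cF(\rho)$. Filtering it by the subsheaves of sections
vanishing on the skeleta gives, by flabbiness, a \emph{$\nabla$-flag}, with pieces
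$\nabla_\rho\otimes_{\cA_\rho}\cF(\rho,\bdy\rho)$.

By adjunction $\ext_\cA(\cG,\nabla_\tau)=\ext_{\cA_\tau}(\cG(\tau),\cA_\tau)$. Hence
there are no higher Ext groups from a locally free sheaf to a sheaf filtered by shifts of
the $\nabla_\tau$, and in particular to a pure sheaf.

\subsection{Cellular complexes}\label{cellular}
Orient the cones of $\Sig$. For a cone $\rho$ and a sheaf $\cF$, let $C_\rho(\cF)$ be the
complex with
\[C^p_\rho(\cF)=\bigoplus_{\xi\le\rho,\ \dim\xi=\dim\rho-p}\cF(\xi),\]
whose differential is the sum of the restriction maps, with incidence signs. It is exact in
$\cF$, and $H^0$ is $\cF(\rho,\bdy\rho)$. If $\cF$ is constant on an interval
$[\xi,\rho]$ with $\xi<\rho$ and zero on the other faces of $\rho$, then $C_\rho(\cF)$ is
the augmented chain complex of a polytope, so it is acyclic. Using the $\nabla$-flag,
we see that for pure $\cF$ the inclusion
\begin{equation}\label{costalk}
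\cF(\rho,\bdy\rho)\to C_\rho(\cF)
\end{equation}
is a quasi-isomorphism.

\subsection{Stalk and costalk modules}\label{modules}
Put $\Psi(\cF)=\hom(\cF,\cL)$, a left $R$-module. If $\cF$ is pure, then $\Psi\cF$ is
finitely generated and projective, and evaluation gives isomorphisms
\begin{equation}\label{evaluation}
\begin{split}
\cF(\tau)&\cong\hom_R(\Psi\cF,\cL(\tau)),\\
\cF(\tau,\bdy\tau)&\cong\hom_R(\Psi\cF,\cL(\tau,\bdy\tau)).
\end{split}
\end{equation}
Indeed, these statements are clear for $\cF=\cL$.

Let $\cG$ be locally free, and represent it by a bounded complex $\cF^\udot$ of pure
sheaves. Since there are no higher Ext groups from $\cG$ to $\cL$, the bounded complex of
projectives $\Psi\cF^\udot$ represents $\Psi\cG$. Theorem \ref{known}(c) then shows that
for locally free $\cG$ and $\cG'$,
\begin{equation}\label{Psi}
\ext_R(\Psi\cG',\Psi\cG)\cong\ext_\cA(\cG,\cG').
\end{equation}

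We will work with the $R$-modules
\begin{align*}
M_\tau&=\cL(\tau)\{-c(\tau)\}=\Psi(\cA_{[\tau]})\{-c(\tau)\},\\
N_\tau&=\cL(\tau,\bdy\tau)\{-c(\tau)\}=\Psi(\Delta_\tau)\{-c(\tau)\}.
\end{align*}
Both are free over $\cA_\tau$, and $N_\tau\subset M_\tau$. Put
$\ol M_\tau=M_\tau\otimes_{\cA_\tau}\R$ and $\ol N_\tau=N_\tau\otimes_{\cA_\tau}\R$.
These are killed by $V^*$, so they are modules over $E(\Sig,W)=\Kos(W^\bot,R)$ for
every $W$. By Theorem \ref{known}(a),(b) they satisfy the hypotheses of Lemma
\ref{triangular}.

The module $\ol M_\tau$ is resolved by a Koszul complex on $M_\tau$, so it has finite
projective dimension over $R$. By induction on $\tau$, so does $S_\tau$.

\section{The regularity formula}

\subsection{The integers $d(\tau)$}\label{depth}
For a cone $\tau$ and $q\ge0$, let $I_q(\tau)$ be the cellular complex
\[I^p_q(\tau)=\bigoplus_{\xi\le\tau,\ \dim\xi=\dim\tau-p}\Wedge^q(V_\tau/V_\xi)^*,\]
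formed using the inclusions $(V_\tau/V_\xi)^*\subset(V_\tau/V_{\xi'})^*$ for
$\xi'\le\xi$. Up to reindexing, these are Ishida's complexes.

\begin{defn}
We put $d(\tau)=\min\{p+q\mid H^p(I_q(\tau))\ne0\}$.
\end{defn}

This is finite, since $I_q(\tau)$ has a single nonzero term for $q=\dim\tau$.

\subsection{Proof of Theorem \ref{main reg}, part I: the case $W=V$}

\begin{prop}\label{stalk to costalk}
Let $\tau,\rho\in\Sig$ and $\eta=\tau\cap\rho$. Then
\begin{align*}
\reg_R(M_\tau,\ol N_\rho)&=\dim\eta-d(\eta)-\dim\tau,\\
\reg_R(\ol M_\tau,\ol N_\rho)&=\dim\eta-d(\eta).
\end{align*}
\end{prop}

\begin{proof}
Represent $\cA_{[\tau]}$ by a bounded complex $\cF^\udot$ of pure sheaves, so that
$P=\Psi\cF^\udot\{-c(\tau)\}$ represents $M_\tau$. By \eqref{evaluation},
\[\hom_R(P,\ol N_\rho)=Y\{c(\tau)-c(\rho)\},\qquad
Y=\cF^\udot(\rho,\bdy\rho)\otimes_{\cA_\rho}\R.\]
Put $e=\dim\rho-\dim\eta$. The complex $\cF^\udot(\rho,\bdy\rho)$ consists of free
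$\cA_\rho$-modules. By \eqref{costalk} it is quasi-isomorphic to
$C_\rho(\cA_{[\tau]})=C_\eta(\cA)[-e]$. Hence
\[Y\simeq\Kos(V_\rho^*,C_\eta(\cA))[-e].\]

For $\xi\le\eta$, the complex $\Kos(V_\rho^*,\cA_\xi)$ contains
$\Wedge(V_\rho/V_\xi)^*$ as a quasi-isomorphic subcomplex with zero differential.
These subcomplexes are compatible with restriction to smaller faces. Choosing a
complement to $V_\eta$ in $V_\rho$, we get
\[Y\simeq\bigoplus_{q,s\ge0}
\bigl(I_q(\eta)\otimes\Wedge^s\R^e\bigr)[q+s-e]\{-2q-2s\}.\]
For a class coming from $H^p(I_q(\eta))$, the sum of the degree and the weight is
$p+q+s+e$. The least value of this sum on $H(Y)$ is thus $d(\eta)+e$. Therefore
\[\reg_R(M_\tau,\ol N_\rho)=-d(\eta)-e+c(\tau)-c(\rho),\]
which is the first formula.

Choose a subspace $L\subset V^*$ which restricts isomorphically to $V_\tau^*$. Then
$\Kos(L,P)$ is a complex of projectives representing $\ol M_\tau$. Since $L$ kills
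$\ol N_\rho$, the complex $\hom_R(\Kos(L,P),\ol N_\rho)$ is a direct sum of copies of
$\hom_R(P[s]\{-2s\},\ol N_\rho)$, in which exactly the values $0\le s\le\dim\tau$
occur. The second formula follows from \eqref{shift}.
\end{proof}

Every cone has the form $\tau\cap\rho$, so Lemma \ref{triangular} gives
\begin{equation}\label{reg R}
\reg R_\Sig=\max_{\eta\in\Sig}(\dim\eta-d(\eta))=\ell(\Sig).
\end{equation}

\subsection{Proof of Theorem \ref{main reg}, part II: the upper bound}
Let $E=E(\Sig,W)$, and write $F_\tau$ for the algebra $F_U$ of \S\ref{linear} with
$U=V_\tau$. If $Z$ is a DG module over $F_\tau$, then $M_\tau\otimes_{\cA_\tau}Z$ is a DG
module over $E$, where $R$ acts on the first factor and $\Wedge W^\bot$ on the second. This
construction is exact in $Z$, and it takes $F_\tau$ to $E\otimes_RM_\tau$. The last tensor
product is also the derived one, since $E$ is a bounded complex of free $R$-modules. The
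same remarks apply to $N_\tau$.

Take for $Z$ the resolution of Lemma \ref{one orbit}(a). We obtain a DG module
quasi-isomorphic to $\ol M_\tau$, with an exhaustive filtration whose pieces are
\[(E\otimes_RM_\tau)[i]\{-j\},\qquad j-i\le\dim(W\cap V_\tau).\]
The quotients by successive steps of this filtration have weights tending to $+\infty$.
So morphisms to a fixed shift of $\ol N_\rho$ can be computed on a finite step. By
adjunction and Proposition \ref{stalk to costalk},
\begin{align*}
\reg_E(\ol M_\tau,\ol N_\rho)
&\le\dim\eta-d(\eta)-\dim\tau+\dim(W\cap V_\tau)\\
&\le\dim(W\cap V_\eta)-d(\eta),
\end{align*}
where $\eta=\tau\cap\rho$. Lemma \ref{triangular} now gives $\reg E\le r(\Sig,W)$.

\subsection{Proof of Theorem \ref{main reg}, part III: the lower bound}
Fix $\eta\in\Sig$. Put $R'=R_{[\eta]}$, $W_1=W+V_\eta$ and $E_1=E(\Sig,W_1)\subset E$.

Restriction of sheaves gives a homomorphism $R\to R'$, and as an $R$-module
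$R'=\Psi(\cL_{[\eta]})$. Extension by zero from an open set is fully faithful on derived
categories, so \eqref{Psi} gives $\ext_R(R',R')=\ext_{R'}(R',R')$. Thus restriction
of scalars is fully faithful on perfect complexes of $R'$-modules, which include $R'_0$ by
\S\ref{modules}. Since $W_1^\bot$ maps to zero in $R'$, the homomorphism $R\to R'$ factors
through $E_1$. The composite
\[\ext_{R'}(R'_0,R'_0)\to\ext_{E_1}(R'_0,R'_0)\to\ext_R(R'_0,R'_0)\]
is bijective, so the first map is injective. Applying \eqref{reg R} to $[\eta]$, we find
\[\reg E_1\ge\reg R'\ge\dim\eta-d(\eta).\]

On the other hand $E$ is semifree over $E_1$, so
\[\ext_{E_1}(R_0,R_0)=\ext_E(E\otimes_{E_1}R_0,R_0).\]
The module $E\otimes_{E_1}R_0=\Wedge(W^\bot/W_1^\bot)\otimes R_0$ is filtered by copies
of $R_0[s]\{-2s\}$ with $s\le\dim(W_1/W)$. Hence
\[\reg E_1\le\reg E+\dim\eta-\dim(W\cap V_\eta).\]
The two inequalities give $\reg E\ge\dim(W\cap V_\eta)-d(\eta)$. This proves the formula
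of Theorem \ref{main reg}. Its topological form follows from \S\ref{Ext algebras} and
\S\ref{defect} below. \qed

\section{The Koszul functor for a subtorus}

\subsection{The kernel}
Now let $\Sig=[\sig]$, with $\dim\sig=n$. We use $\alpha,\beta$ for faces of
$\sig^\vee$, so that $\cL^\alpha$, $\Delta_\alpha$ and $\nabla_\alpha$ are modules over the
sheaf $\cA^\vee$ of polynomial functions on $[\sig^\vee]$. Note that
$\cA^\vee_{\tau^\bot}=\Sym(V/V_\tau)$ and $c(\tau^\bot)=\dim\tau$. The symbol $\cL$
still denotes the sum of the $\cL^\tau$ on $[\sig]$.

Let $\cN$ be an $\cA^\vee$-module with even weights. The set of pairs $(\xi,\beta)$ with
$\beta\le\xi^\bot$ is closed under taking faces, so
\[C(\cN)=\bigoplus_{\beta\le\xi^\bot}\cL(\xi)\otimes\cN(\beta)\]
is a subcomplex of $C_\sig(\cL)\otimes C_{\sig^\vee}(\cN)$. Call its differential $\bdy$,
and place the summand $(\xi,\beta)$ in degree $p=n-\dim\xi-\dim\beta$.

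\begin{defn}
Let $\K(\cN)=C(\cN)\otimes\Wedge V$, with differential $\bdy+\delta$. Here $\delta$ is
given by \eqref{Clifford}, where $x_i$ acts on $\cL$, $y_i$ acts on $\cN$, and the operators
$\eps_y$, $\iota_x$ include the sign $(-1)^p$. If $a\in\cL(\xi)$ and $b\in\cN(\beta)$ have
weights $u$ and $v$, and $\omega\in\Wedge^sV$, then $a\otimes b\otimes\omega$ has bidegree
\[(p+v+s,\ n+u-v-2s).\]
\end{defn}

The differential has bidegree $(1,0)$. Its square is $\sum x_iy_i$, which vanishes
because $\xi$ and $\beta$ are perpendicular. By \eqref{Clifford relations}, $\K(\cN)$ is a
DG module over $E$, where $R$ acts on $\cL$ and $\hat x$ acts by $\iota_x$. The functor $\K$
is exact, and $\K(\cN\{2\})=\K(\cN)[2]\{-2\}$.

Write $Z_\tau$ for the module $Z_U$ of \S\ref{linear} with $U=V_\tau$.

\begin{lemma}\label{K of standard}
There are quasi-isomorphisms of DG $E$-modules
\[N_\tau\otimes_{\cA_\tau}Z_\tau\to\K(\Delta_{\tau^\bot}),\qquad
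\K(\nabla_{\tau^\bot})\to M_\tau\otimes_{\cA_\tau}Z_\tau,\]
given by inclusion into and projection onto the summand $(\tau,\tau^\bot)$.
\end{lemma}

\begin{proof}
We have $C(\Delta_{\tau^\bot})=C_\tau(\cL)\otimes\cA^\vee_{\tau^\bot}$. So the first map
is a chain map, and its cokernel is acyclic for $\bdy$ by \eqref{costalk}.

The pair $(\tau,\tau^\bot)$ is maximal, so the second map is a chain map. Filter its kernel
by $\dim\xi$. The piece belonging to a face $\xi<\tau$ is a cellular complex with constant
coefficients on the interval $[\tau^\bot,\xi^\bot]$. So the kernel is acyclic for $\bdy$.

In both cases the finite filtration by $\dim\xi+\dim\beta$ exhibits a total complex of a
bounded exact sequence of complexes with differential $\pm\delta$. Such a total complex is
acyclic.
\end{proof}

\subsection{Proof of Theorem \ref{main duality}, part I: pure sheaves go to simple modules}
Put $\cE^\alpha=\cL^\alpha\{-c(\alpha)\}$, which has even weights, and let
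$\cE=\bigoplus_\alpha\cE^\alpha$.

\begin{prop}\label{K of simple}
We have $\K(\cE^{\tau^\bot})\cong S_\tau[-\dim\tau]\{\dim\tau\}$ in $D(E)$.
\end{prop}

\begin{proof}
By Lemmas \ref{K of standard} and \ref{one orbit}(b), the cohomology of
$\K(\Delta_{\rho^\bot}\{-v\})$ is $\ol N_\rho[-m]\{m\}$, where $m=\dim\rho+v$.
Likewise the cohomology of $\K(\nabla_{\rho^\bot}\{-v\})$ is $\ol M_\rho[-m]\{m\}$.

Apply Theorem \ref{known} to $\sig^\vee$. The $\Delta$-flag of $\cE^{\tau^\bot}$
contains $\Delta_{\tau^\bot}$ once, and its other pieces $\Delta_{\rho^\bot}\{-v\}$ have
$v<\dim\tau-\dim\rho$. Recall that $\ol N_\rho$ has weights $\ge0$ and weight zero part
$S_\rho$. So the cohomology of $\K(\cE^{\tau^\bot})$ has weights $\ge-\dim\tau$, and its
part of weight $-\dim\tau$ is one copy of $S_\tau$, in degree $\dim\tau$.

The pieces $\nabla_{\rho^\bot}\{-v\}$ of the $\nabla$-flag have
$v\ge\dim\tau-\dim\rho$, and $\ol M_\rho$ has weights $\le0$. So the same cohomology has
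weights $\le-\dim\tau$. It is therefore one-dimensional, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{main duality}, part II: morphisms}

\begin{lemma}\label{costalk to stalk}
Let $Z$ and $Z'$ be DG modules over $F_\rho$ and $F_\tau$. Then
\[\ext_E(N_\rho\otimes_{\cA_\rho}Z,\ M_\tau\otimes_{\cA_\tau}Z')\]
vanishes if $\rho\ne\tau$. If $\rho=\tau$, tensoring with the inclusion
$N_\tau\subset M_\tau$ identifies it with $\ext_{F_\tau}(Z,Z')$.
\end{lemma}

\begin{proof}
As functors of $Z$, all these groups are cohomological and take sums to products in each
bidegree. So we may assume $Z=F_\rho$. By adjunction the group in question is then
$\ext_R(N_\rho,M_\tau\otimes_{\cA_\tau}Z')$.

Represent $\Delta_\rho$ by a bounded complex $\cF^\udot$ of pure sheaves. By
\eqref{evaluation} our group is, up to the shift $\{c(\rho)-c(\tau)\}$, the cohomology of
$\cF^\udot(\tau)\otimes_{\cA_\tau}Z'$. The bounded complex of free modules
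$\cF^\udot(\tau)$ is homotopy equivalent to $\Delta_\rho(\tau)$. This is zero if
$\rho\ne\tau$. If $\rho=\tau$ it is $\cA_\tau$, with generator corresponding to the inclusion
$N_\tau\subset M_\tau$.
\end{proof}

For $y\in W$ the operator $\eps_y$ supercommutes with the action of $E$, and
$[\bdy+\delta,\eps_y]=y$. Sending $f$ to $\K(f)$ and $\hat y$ to $\eps_y$ therefore defines
a map of complexes
\[\Phi\colon\Kos(W,\hom(\cN,\cN'))\to\Rhom_E(\K\cN,\K\cN').\]
It is compatible with composition, and takes bidegree $(i,j)$ to $(i+j,-j)$.

\begin{prop}\label{fully faithful}
If $\cN$ and $\cN'$ are pure with even weights, then $\Phi$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Compute $\Rhom_E$ by the bar resolution. Then the target of $\Phi$ is exact in both variables.
By \S\ref{generalities}, the source is exact on locally free sheaves $\cN$ and on sheaves
$\cN'$ filtered by shifts of the $\nabla_\alpha$. Using the two flags, we reduce to
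$\cN=\Delta_{\rho^\bot}$ and $\cN'=\nabla_{\tau^\bot}$.

If $\rho\ne\tau$, the source is zero, and the target is acyclic by Lemmas
\ref{K of standard} and \ref{costalk to stalk}. If $\rho=\tau$, the same lemmas identify
$\Phi$ with the action map
\[\Kos(W,\Sym(V/V_\tau))\to\Rhom_{F_\tau}(Z_\tau,Z_\tau).\]
This is a quasi-isomorphism by Lemma \ref{one orbit}(c).
\end{proof}

We can now finish the proof. Let $B$ be the DG algebra $\Kos(W,\eend(\cE))$, regraded by
$(i,j)\mapsto(i+j,-j)$. No signs change, since its weights are even. The algebras
$\Kos(W,\eend(\cE))$ and $E^\vee$ differ only by shifts of the summands $\cL^\alpha$. So
regrading identifies $\Perf(E^\vee)$ with $\Perf(B)$. It takes $\{1\}$ to $[1]\{-1\}$,
and $e_\alpha E^\vee$ to $e_\alpha B[c(\alpha)]\{-c(\alpha)\}$.

The algebras $B$ and $E$ act on $\K(\cE)$ and supercommute. Let $K_W$ be the regrading
followed by $-\otimes^{\mathbf L}_B\K(\cE)$. By Proposition \ref{fully faithful} this functor
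is fully faithful on shifts of the free module, hence on $\Perf(E^\vee)$. By Proposition
\ref{K of simple} it takes $e_{\tau^\bot}E^\vee$ to $S_\tau$, so its essential image is
$D_{fd}(E)$.

The map $\Phi$ gives a ring isomorphism $H(B)\cong\ext_E(\K\cE,\K\cE)$. Undoing the
shifts of the summands, it becomes an isomorphism $H(E^\vee)\cong\ext_E(R_0,R_0)$ which
takes bidegree $(-s,j)$ to $(j-s,-j)$. This is \eqref{ext formula}. For the last
assertion of the theorem, replace $(\sig,W)$ by $(\sig^\vee,W^\bot)$. \qed

\section{Equivariant sheaves}

In this section $\Sig$ is rational and $X$ is its toric variety. We write $O_\tau$ for the
orbit of a cone $\tau$, $T_\tau$ for its stabilizer, and $IC_\tau$ for the perverse
intersection cohomology sheaf of its closure. A splitting $T=T_\tau\times T'$ identifies the
affine open set $U_\tau$ of $\tau$ with $X_\tau\times T'$. For equivariant derived
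categories see \cite{BeL}.

\subsection{Ext algebras}\label{Ext algebras}
Take real coefficients. Equivariant cohomology over invariant open sets turns $IC_\tau$
into $\cL^\tau$ \cite{BBFK,BrLu}. This gives a ring homomorphism
$\Ext^\udot_T(IC,IC)\to R_\Sig$, which is an isomorphism for affine $X$ by \cite{L} and
\cite[\S6]{BL}.

If $X$ is not affine, write $\Sig=\Sig_1\cup\Sig_2$ with proper subfans $\Sig_i$. The
sequence
\[0\to R_\Sig\to R_{\Sig_1}\oplus R_{\Sig_2}\to R_{\Sig_1\cap\Sig_2}\to0\]
is exact, since it is obtained by applying $\Psi$ to a short exact sequence of locally free
sheaves. Comparing it with the Mayer--Vietoris sequence for $\Ext_T^\udot$, we see by
induction that $\Ext^\udot_T(IC,IC)\cong R_\Sig$ for every $X$.

Let $G'\subset G''$ be subtori of $T$ with $G''/G'\cong\C^*$, and let $x$ be the
Chern class of the resulting character. There is a Gysin sequence
\[\cdots\to\Ext^{i-2}_{G''}(IC,IC)\stackrel{x}{\to}\Ext^i_{G''}(IC,IC)
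\to\Ext^i_{G'}(IC,IC)\to\cdots.\]
Suppose that $W$ corresponds to $G$ and that $E(\Sig,W)$ has no higher homology. Then any
basis of $W^\bot$ is a regular sequence on $R$. Descending from $T$ to $G$ one dimension at a
time gives an isomorphism of rings
\begin{equation}\label{Ext G}
\Ext^\udot_G(IC,IC)\cong R/W^\bot R.
\end{equation}

\subsection{The local cohomological defect}\label{defect}
We recall why $d(\tau)$ and $\ell(\Sig)$ have the meaning stated in \S\ref{intro reg};
compare \cite{D,KV1,KV2}. The quotient of $X_\tau$ by the compact torus is the cone dual
to $\tau$ in $V_\tau^*$. The fibers over the open face dual to $\xi$ have cohomology
$\Wedge(V_\tau/V_\xi)^*$. So there is a spectral sequence
\[E_2^{p,q}=H^p(I_q(\tau))\Rightarrow H_c^{p+q}(X_\tau;\R).\]
The endomorphism of $X_\tau$ extending $t\mapsto t^2$ acts on row $q$ by $2^q$, so the
sequence degenerates. Thus $d(\tau)$ is the lowest degree of $H_c^\udot(X_\tau;\R)$.

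A one-parameter subgroup contracts $X_\tau$ to its fixed point. So the local cohomology of
$X$ at $x\in O_\tau$ is $H^i_x(X)=H_c^{i-2c(\tau)}(X_\tau)$. The complex $\R_X[n]$ lies in
${}^pD^{\ge-a}$ if and only if these groups vanish for $i<n+c(\tau)-a$, that is, if and only
if $a\ge\dim\tau-d(\tau)$ for all $\tau$. As $\R_X[n]$ always lies in ${}^pD^{\le0}$, it is
perverse exactly when $\ell(\Sig)=0$.

\subsection{Proof of Theorem \ref{main perverse}}
This argument is independent of the preceding sections. Give $D=D^b_T(X;k)$ the perverse
$t$-structure. Its heart has finite length, and since the stabilizers are connected, the simple
objects are the $IC_\tau$. For $M\in D$ put
\[h^i_\xi(M)=\Hom_D(M,IC_\xi[i]),\qquad h(M)=\bigoplus_{i,\xi}h^i_\xi(M).\]
If ${}^pH^m(M)$ is the top nonzero perverse cohomology of $M$, then $-m$ is the lowest degree
of $h(M)$. In particular $h(M)=0$ implies $M=0$.

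\begin{lemma}\label{B}
For each $\tau$ there is an object $B_\tau\in D$ with the following properties.
\begin{enumerate}
\item[(a)] $h(B_\tau)$ is finite-dimensional, $h^0_\tau(B_\tau)=k$, and every other nonzero
$h^i_\xi(B_\tau)$ has $\xi<\tau$ and $i<0$.
\item[(b)] $B_\tau\in D^{\ge0}$ if and only if $k_{U_\tau}[n]$ is perverse.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\colon T\times X_\tau\to X$ be the action map. It is equivariant for the action on the
first factor, and smooth of relative dimension $\dim\tau$. Put
$B_\tau=\mathbf Ra_!k[n+\dim\tau]$. Adjunction, followed by contraction of $X_\tau$ to its
fixed point $x$, gives
\[\Hom_D(B_\tau,F[i])=H^{i-c(\tau)}(X_\tau;F)=H^{i-c(\tau)}(F_x).\]
So (a) follows from the support conditions for $IC_\xi$.

Forgetting the action, $a$ is isomorphic to the projection
$T_\tau\times U_\tau\to U_\tau$ followed by the inclusion $j\colon U_\tau\to X$. Hence the
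complex underlying $B_\tau$ is a sum of copies of $j_!k_{U_\tau}[n-s]$, in which exactly the
values $0\le s\le\dim\tau$ occur. Since $j$ is an affine open embedding, $j_!$ is $t$-exact
\cite[Corollaire 4.1.3]{BBD}. This gives (b).
\end{proof}

\begin{lemma}\label{P}
For each $\tau$ there is an object $P_\tau\in D^{\le0}$ with
$h(P_\tau)=h^0_\tau(P_\tau)=k$. These objects can be chosen so that they are all perverse if
and only if $k_X[n]$ is perverse.
\end{lemma}

\begin{proof}
Suppose $P_\xi$ has been constructed for $\xi<\tau$. Then $\Hom(P_\xi,F[i])=0$ for
perverse $F$ and $i\ne0$. So $\Hom(P_\xi,-)$ is exact on perverse objects, and
$\Hom(P_\xi,M[m])=\Hom(P_\xi,{}^pH^mM)$ for all $M\in D$.

Let $M$ have property (a) of Lemma \ref{B}, and suppose $\dim h(M)>1$. Let $-m<0$ be the
lowest degree of $h(M)$, and choose a nonzero map $f\colon M\to IC_\xi[-m]$. Then
$\xi<\tau$, $M\in D^{\le m}$, and ${}^pH^m(f)$ is surjective. Hence there is a map
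$g\colon P_\xi[-m]\to M$ with $fg\ne0$. Complete it to a triangle
\[P_\xi[-m]\to M\to M'\to P_\xi[1-m].\]
The map $h(M)\to h(P_\xi[-m])=k$ is surjective, and $h(M')$ is its kernel. So $M'$ again has
property (a), and $\dim h(M')=\dim h(M)-1$. Starting from $B_\tau$, we reach an object
$P_\tau$ in finitely many steps.

Suppose that $P_\xi$ is perverse for all $\xi<\tau$. Since $m\ge1$, the outer terms of the
triangle lie in $D^{\ge0}$. So $M\in D^{\ge0}$ if and only if $M'\in D^{\ge0}$, and therefore
$P_\tau$ is perverse if and only if $B_\tau\in D^{\ge0}$. The last assertion follows by
induction from Lemma \ref{B}(b).
\end{proof}

If $k_X[n]$ is perverse, then the $P_\tau$ are projective covers of the simple objects, and
$\Hom_D(P_\tau,F[i])=0$ for $F$ perverse and $i>0$. Projective resolutions then show that
Ext groups in the heart agree with those in $D$. So the realization functor is an
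equivalence.

Conversely, suppose it is an equivalence, and put $Q={}^pH^0P_\tau$. On perverse objects
$\Hom(Q,-)=\Hom(P_\tau,-)$, so $Q$ is projective. Hence $h(Q)$ is concentrated in degree
$0$, and $P_\tau\to Q$ induces an isomorphism on $h$. Thus $P_\tau\cong Q$ is perverse for
every $\tau$, and so is $k_X[n]$. \qed

\begin{rmk}
The answer depends on $k$. Let $X=\C^3/\mu_p$, where the $p$th roots of unity act by scalars
and $p$ is prime. The link of the singular point is a lens space, so the realization functor is
an equivalence if and only if $k$ does not have characteristic $p$.
\end{rmk}

\section{Some examples}

\subsection{Cones with large defect}\label{small depth}

\begin{lemma}\label{three}
We have $d(\tau)=2\dim\tau$ if $\dim\tau\le1$, and $d(\tau)\ge3$ otherwise. If some conewise
linear function on $\bdy\tau$ is not the restriction of a linear function, then $d(\tau)=3$.
\end{lemma}

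\begin{proof}
The case $\dim\tau\le1$ is immediate, so let $\dim\tau\ge2$. The complex $I_0(\tau)$ is
acyclic, and $I^p_q(\tau)=0$ for $q>p$. The map $I^1_1(\tau)\to I_1^2(\tau)$ is injective,
because each face of codimension two lies in exactly two facets, whose normals are
independent. Thus $d(\tau)\ge3$.

There is an exact sequence of complexes
\[0\to I_1(\tau)\to I_0(\tau)\otimes V_\tau^*\to C_\tau(\cA)_2\to0,\]
where the last term is the part of weight $2$. So $H^2(I_1(\tau))\cong H^1(C_\tau(\cA))_2$.
The restrictions to the facets of a conewise linear function on $\bdy\tau$, taken with signs,
form a $1$-cocycle. It is a coboundary only if the function is linear.
\end{proof}

Thus $\ell(\Sig)\le\max(0,n-3)$ for every fan. Suppose a ray of $\sig$ lies only in simplicial
facets, and the other rays span $V$. There is then a conewise linear function on $\bdy\sig$
which is nonzero on this ray and zero on the others. It is not linear, so
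$\ell(\sig)=n-3$.

This applies to the cone over any simplicial polytope which is not a simplex, and gives
counterexamples to \cite[Theorem 7.1.2]{BL} for all $n\ge4$. The smallest one can be checked
without our theorems.

\begin{ex}
Let $\sig\subset\R^4$ be spanned by five vectors with the single relation
$a_1+a_2=b_1+b_2+b_3$. It is the cone over a triangular bipyramid, and $X$ is the variety of
$2\times3$ matrices of rank at most one.

Let $g$ be the toric $g$-polynomial, and for $\tau\le\rho$ put
\[p_{\tau\rho}=q^{\dim\rho-\dim\tau}g([\tau,\rho],q^{-2}).\]
These polynomials describe the stalks and costalks of the $\cL^\tau$; see \cite{Br2}.
By the two flags of \S\ref{generalities}, the matrix of Hilbert series of $R$ is
$H=p\,\Theta\,p^{\mathsf t}$, where $\Theta$ is diagonal with entries
$(1-q^2)^{-\dim\rho}$. Stanley's convolution identity \cite{St} says that $p^{-1}$ is
obtained from $p$ by dualizing each interval and replacing $q$ by $-q$.

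The dual polytope is a triangular prism. It has $6$ vertices, $9$ edges, $2$ triangles and
$3$ quadrilaterals, and $g=1+2t$; a quadrilateral has $g=1+t$. With $t=q^2$ we get
\begin{align*}
(H^{-1})_{\sig\sig}&=(1-t)^4+6t(1-t)^3+9t^2(1-t)^2+2t^3(1-t)\\
&\qquad+3t(1+t)^2(1-t)+t^2(2+t)^2\\
&=1+5t+4t^2-t^3.
\end{align*}
The coefficient of $q^j$ is $\sum_i(-1)^i\dim\Ext_R^i(S_\sig,S_\sig\{-j\})$. For a Koszul
ring this is nonnegative when $j$ is even. Here it equals $-1$ for $j=6$, so $R$ is not Koszul.
\end{ex}

\begin{ex}\label{elongated}
For $n\ge4$, take a prism over a simplex of dimension $n-2$, and attach a low pyramid to
its top facet. Let $\sig$ be the cone over this polytope, which we may take to be rational.
The apex lies only in simplicial facets, and the other rays span $V$. So $\ell(\sig)=n-3$.

Every vertex of the bottom facet is simple, so the ray of $\sig^\vee$ dual to this facet lies
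only in simplicial facets. The other rays span $V^*$: the hyperplanes of the facets through
the apex meet only in the line of the apex, and this line is not in the hyperplane of a side
facet. So $\ell(\sig^\vee)=n-3$ as well.
\end{ex}

\subsection{Varieties for which $R$ is Koszul}
By Theorem \ref{main reg}, the ring $R$ is Koszul for every fan with $n\le3$. It is Koszul for
all simplicial toric varieties and all toric local complete intersections, since their shifted
constant sheaves are perverse. Rational cones over simple polytopes have defect zero by
\cite{KV1}, so they give Koszul rings too. On the other hand, \cite{KV2} shows that the defect
of a four-dimensional cone, which is $0$ or $1$, is not determined by its face lattice. So no
criterion for the Koszul property can be stated in terms of the face lattice alone.

\subsection{Proof of Corollary \ref{main cor}}
By \eqref{ext formula} and Theorem \ref{main reg}, the largest $s$ with $H_s(E^\vee)\ne0$ is
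$r(\sig,W)$. Likewise the largest $s$ with $H_s(E)\ne0$ is $r(\sig^\vee,W^\bot)$. This proves
(a).

If $W$ is admissible, then $E\to R/W^\bot R$ and $E^\vee\to R^\vee/WR^\vee$ are
quasi-isomorphisms. So (b) follows from Theorem \ref{main duality} and \eqref{Ext G}.

If $\dim W=m$, then $\dim(W\cap V_\tau)\ge\max(0,m+\dim\tau-n)$, with equality for all
$\tau$ when $W$ is generic. Hence $r(\sig,W)\ge\max(0,\ell(\sig)+m-n)$, and in the same way
$r(\sig^\vee,W^\bot)\ge\max(0,\ell(\sig^\vee)-m)$. Both are equalities for generic $W$, which
proves (c).

Lemma \ref{three} gives $d(\tau)\ge\min(3,\dim\tau)$. So every $W$ whose dimension and
codimension are at most $3$ is admissible, and such subspaces exist when $n\le6$. For the cone
of Example \ref{elongated}, the condition in (c) reads $n-3\le m\le3$, which has no solution
when $n\ge7$. This proves (d). \qed

\end{document}
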